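# Rationality of the quaternionic Eisenstein series on $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the absolutely convergent Heisenberg Eisenstein series on the quaternionic exceptional groups have algebraic Fourier coefficients, and rational ones in level one. This settles a problem raised by Pollack. For $G_2$ and $E_8$ we give exact formulas in terms of $L$-values. The main step is to evaluate the archimedean Jacquet integral using Selberg's integral.

## 1. Introduction

Let $J$ be $\mathbb Q$ or $H_3(C)$, where $C$ is a positive definite composition algebra over $\mathbb Q$. Let $G$ be the associated quaternionic adjoint group. Write $n=\dim J=3+6\gamma$.

| $G$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $n$ | 1 | 6 | 9 | 15 | 27 |
| $\gamma$ | $-1/3$ | $1/2$ | 1 | 2 | 4 |

Let $P=MN$ be the Heisenberg parabolic, $\nu$ its basic character, and $W=N/[N,N]$, with its quartic form $q$. Fix an even integer $\ell>n+1$. Let $f=f_\infty f_{\rm fin}$ be a section of $\mathrm{Ind}_P^G|\nu|^{\ell+1}$ (unnormalized), where $f_\infty$ is the quaternionic vector and $f_{\rm fin}$ is smooth and $\mathbb Q$-valued. Put
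$$\mathcal E(g)=C_\ell\sum_{\eta\in P(\mathbb Q)\backslash G(\mathbb Q)}f(\eta g),\qquad C_\ell=\frac{\ell!\,\zeta(\ell+1)}{2(2\pi i)^\ell}.$$
This is a quaternionic modular form of weight $\ell$. It has Fourier coefficients $a_\omega(g)$ for $0\ne\omega\in W(\mathbb Q)$ and $g\in G(\mathbb A_f)$. Full notation is in §2.

### Previous results

Pollack [P2] proved that the $a_\omega$ are Euler products, and computed the constant term and the rank one coefficients. In the introduction of [P3] he raised the problem of proving that all coefficients are algebraic, and he solved the analogous problem for $\mathrm{SO}(3,m)$ with $m\equiv3\pmod 4$. Kim and Shan [KS] recently proved rationality for certain groups $\mathrm U(2,m)$. They describe these as the first family of quaternionic Eisenstein series known to have algebraic coefficients. The algebraicity theorems of [P4, P5] for exceptional groups concern cusp forms.

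For $G_2$, Jiang–Rallis [JR] and Xiong [X] computed the unramified local factors. The work of Jiang and Rallis led Gan, Gross and Savin [GGS, §9] to the values $\zeta_A(1-\ell)$ as the coefficients at maximal cubic orders $A$, up to an unevaluated archimedean constant. Weight 4 on $G_2$ is accessible through Gan's Siegel–Weil formula [G].

### New results

For $\sigma\in\mathrm{Aut}(\mathbb C)$, let $\kappa=\kappa_\sigma\in\hat{\mathbb Z}^\times$ be its cyclotomic character. Diagonal matrices refer to the standard map $\mathrm{SL}_3\to G$.

**Theorem A.** *For $m\in M(\mathbb R)^0$ with $m\,r(i)=j\,r(Z)$, and for $g\in G(\mathbb A_f)$, the constant term is*
$$\mathcal E_N(mg)=\nu(m)^{\ell+1}\Big(C_\ell f_{\rm fin}(g)e_0+j^{-\ell}\Phi\,e_\ell+\overline{j^{-\ell}\Phi}\,e_{-\ell}\Big),\qquad \Phi=\sum_{c\ge0}A_c(g)e^{2\pi i(c,Z)}. \tag{1}$$
*All $a_\omega(g)$ and $A_c(g)$ lie in $\mathbb Q^{\rm ab}$, and*
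$$\sigma(a_\omega(g))=a_\omega(\mathrm{diag}(\kappa,1,\kappa^{-1})g),\qquad \sigma(A_c(g))=A_c(\mathrm{diag}(1,\kappa,\kappa^{-1})g). \tag{2}$$
*In particular, all $a_\omega(1)$ and $A_c(1)$ are rational if $f_{\rm fin}$ is right invariant under the diagonal torus of $\mathrm{SL}_3(\hat{\mathbb Z})$, as it is in level one.*

The factor $\zeta(\ell+1)/\pi^\ell$ in the $e_0$-term is part of the definition of an algebraic Fourier expansion in [P3].

Let $\Omega\subset W(\mathbb R)$ be the set of positive definite elements. For $\omega\in\Omega\cap W(\mathbb Q)$ define $\rho_\omega$ and $\Delta(\omega)$ as follows.

- For $G_2$, $\omega$ is a binary cubic form with totally real cubic algebra $E$. Put $L(s,\rho_\omega)=\zeta_E(s)/\zeta(s)$. Let $\Delta(\omega)=27|q(\omega)|$, the discriminant of the form.
- For $E_8$, let $\rho_\omega$ be the character of the imaginary quadratic field $\mathbb Q(\sqrt{q(\omega)})$. Let $\Delta(\omega)=|q(\omega)|$.

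Write $\Delta(\omega)=D\mathfrak f^2$, where $D$ is the conductor of $\rho_\omega$ and $\mathfrak f>0$.

**Theorem B.** *Let $G$ be $G_2$ or $E_8$, let $f_{\rm fin}$ be spherical with $f_{\rm fin}(1)=1$, and let $\omega\in\Omega$ be integral. There is a Dirichlet polynomial $R_\omega(s)$ with integer coefficients, independent of $\ell$, such that*
$$a_\omega(1)=R_\omega(n+1-\ell)\cdot\begin{cases}\dfrac{L(1-\ell,\rho_\omega)}{\zeta(1-2\ell)\,\zeta(1-3\ell)}&(G_2),\\[3mm]\dfrac{4\,L(14-\ell,\rho_\omega)}{\zeta(5-\ell)\,\zeta(9-\ell)\,\zeta(27-2\ell)}&(E_8).\end{cases}$$
*The factor $R_\omega(n+1-\ell)$ is an integer. If $\mathfrak f=1$, that is, for maximal cubic orders and for fundamental discriminants respectively, then $R_\omega=1$.*

Both theorems rest on the following evaluation. Put
$$\Gamma_J(s)=\Gamma(s-\gamma)\,\Gamma(s-2\gamma)\,\Gamma(s+1-\tfrac n2).$$

**Theorem C.** *(i) For real $s>n/2$ and measurable $F\ge0$,*
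$$\int_\Omega|q(\omega)|^{s-n/2}F(|\langle\omega,r(i)\rangle|)\,d\omega=\frac{\pi^n\,\Gamma(s+\frac12)\,\Gamma_J(s)}{2^{2s+1}\,\Gamma(2s+1)^2}\int_0^\infty F(x)\,x^{4s+1}dx .$$

*(ii) Let $q(\omega)\neq0$. The integral $I_\omega(g)=\int_{N(\mathbb R)}f_\infty(wug)\psi_\omega^{-1}(u)\,du$ vanishes if $\omega\notin\Omega$. If $\omega\in\Omega$, then*
$$I_\omega(g)=\frac{2^{2\ell+3}\,\pi^{4\ell-n+5/2}}{\ell!\ \Gamma_J(\ell)}\,|q(\omega)|^{\ell-n/2}\,\mathcal W_\omega(g).$$

### Method

The key idea comes from Çiçek, Davidoff, Dijols, Hammonds, Pollack and Roy [C+]. To find the gamma factor of the standard $L$-function of $G_2$, they reduced an integral over real binary cubics to Selberg's integral. Up to a constant, their result is the case $n=1$ of Theorem C(i).

We show that the same integral governs the Eisenstein series, and we evaluate it for every $J$. The link is Fourier inversion, which is also used in [P3, KS]. We need the inversion formula only at the origin. The local computation in §5 uses Fourier–Jacobi descent, in the spirit of Ikeda's method and of [KY].

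## 2. Notation and quoted results

### 2.1 The group

We follow [P1, P4]. The algebra $J$ has a cubic norm $\det$, an adjoint $X^\#$ with linearization $X\times Y$, and a trace form $(\,,)$. For $J=\mathbb Q$ one has $\det X=X^3$, $X^\#=X^2$ and $(X,Y)=3XY$. The Lie algebra is
$$\mathfrak g=\mathfrak{sl}_3\oplus\mathfrak m(J)^0\oplus\bigoplus_{i=1}^3(v_i\otimes J)\oplus\bigoplus_{i=1}^3(\delta_i\otimes J),\qquad [v_1\otimes X,v_2\otimes Y]=\delta_3\otimes(X\times Y).$$
The group $P$ stabilizes the line of $E_{13}$ and acts on it by $\nu$. Its modulus character is $|\nu|^{n+2}$. The cocharacter $\theta_t=\mathrm{diag}(t,1,t^{-1})$ is central in $M$ and grades $\mathfrak g$ in degrees $-2,\dots,2$. The degree one part $W$ consists of the elements
$$(a,b,c,d)=aE_{12}+v_1\otimes b+\delta_3\otimes c+dE_{23}.$$
The group $M$ scales the following forms by $\nu$ and $\nu^2$ respectively:
$$\langle\omega,\omega'\rangle=ad'-(b,c')+(c,b')-da',$$
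$$q(\omega)=(ad-(b,c))^2+4a\det c+4d\det b-4(b^\#,c^\#).$$
Define $\omega\cdot m$ by $\langle\omega\cdot m,v\rangle=\langle\omega,mv\rangle$. Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$. Put $\psi_\omega(u)=\psi(\langle\omega,\bar u\rangle)$, where $\bar u\in W$ is the image of $u\in N$.

Put $x_{ij}(t)=\exp(tE_{ij})$, $x=x_{12}$, $y_i(X)=\exp(v_i\otimes X)$ and $h_t=\mathrm{diag}(t,t^{-1},1)$. Let $w$ and $w_1$ be $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $(1,3)$ and $(1,2)$ blocks of $\mathrm{SL}_3$. Let $V'$ be the abelian group with Lie algebra $\delta_3\otimes J+\mathbb QE_{23}+\mathbb QE_{13}$. Then $V=V'y_1(J)y_2(J)$ is the unipotent radical of a maximal parabolic subgroup.

Let $\mathcal H\subset J_{\mathbb C}$ be the tube domain, and put
$$r(Z)=(1,-Z,Z^\#,-\det Z),\qquad p_\omega(Z)=-\langle\omega,r(Z)\rangle=a\det Z+(b,Z^\#)+(c,Z)+d .$$
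Then $y_2(X)r(Z)=r(Z+X)$ and $\langle r(Z),r(Z')\rangle=\det(Z-Z')$. The group $M(\mathbb R)^0$ acts transitively on $\tilde{\mathcal H}=\mathbb C^\times r(\mathcal H)$. Every element of $M(\mathbb R)$ preserves $\tilde{\mathcal H}$ or sends it to its complex conjugate.

We call $\omega$ *semidefinite* if $p_\omega$ has no zero on $\mathcal H$. The set $\Omega$ consists of the semidefinite $\omega$ with $q(\omega)\ne0$.

We give $W(\mathbb R)$ the measure $d\omega$ that is self-dual for $e^{2\pi i\langle\,,\rangle}$. We give $N(\mathbb R)$ the product of $d\omega$ with $dt$ on $x_{13}(t)$.

Fix a lattice $L\subset J$, with Gram determinant $\operatorname{disc}L$. Normalize $p$-adic measures so that $\mathbb Z_p$ and $L_p$ have volume 1. Then $N(\mathbb Q)\backslash N(\mathbb A)$ has volume $\operatorname{disc}L$ for the product measure.

Call $p$ *good* if the lattices $\mathbb Z_pE_{ij}$, $v_i\otimes L_p$ and $\delta_i\otimes L_p$ are the corresponding summands of the Lie algebra of a reductive model of $G$ over $\mathbb Z_p$. The spherical section is then $\|g^{-1}E_{13}\|^{-s}$, where $\|\cdot\|$ is the norm defined by this Lie algebra. Almost all primes are good. For $G_2$ take $L=\mathbb Z$. For $E_8$ take the Hermitian matrices over a maximal octonion order. In these two cases all primes are good, and $\operatorname{disc}L$ is 3 and 1 respectively.

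### 2.2 Quoted results

The maximal compact subgroup $K_\infty$ acts on $\mathrm{Sym}^{2\ell}\mathbb C^2$ through its distinguished factor $\mathfrak{su}_2$. We use the basis $e_v=\mathbf x^{\ell+v}\mathbf y^{\ell-v}/((\ell+v)!(\ell-v)!)$ of [P1]. The projection of $E_{13}$ to $\mathfrak{su}_2\otimes\mathbb C=\mathrm{Sym}^2\mathbb C^2$ is a nonzero multiple of $\mathbf{xy}$.

A function $\varphi$ on $G(\mathbb R)$ is *quaternionic* if it is smooth of moderate growth, satisfies $\varphi(gk)=k^{-1}\varphi(g)$, and is killed by the Schmid operator $D_\ell$.

**(Q1)** [P1, P2]. The section $f_\infty(pk)=|\nu(p)|^{\ell+1}k^{-1}e_0$ is quaternionic.

For $\omega\ne0$, a quaternionic function that is left $(N(\mathbb R),\psi_\omega)$-equivariant vanishes unless $\omega$ is semidefinite. In that case it is a multiple of the function $\mathcal W_\omega$ determined by
$$\mathcal W_\omega(m)=|\nu(m)|^{\ell+1}\sum_{|v|\le\ell}\Big(\frac{|\alpha|}{\alpha}\Big)^vK_v(2\pi|\alpha|)\,e_v,\qquad \alpha=\langle\omega,m\,r(i)\rangle .$$
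The coefficients $a_\omega$ are defined by $\mathcal E_\omega(g_fg_\infty)=a_\omega(g_f)\mathcal W_\omega(g_\infty)$, where $\mathcal E_\omega$ is the $\psi_\omega$-Fourier coefficient.

On $M(\mathbb R)^0$, the constant term of a modular form is $\nu^{\ell+1}$ times the sum of a constant multiple of $e_0$ and of holomorphic and antiholomorphic forms of weight $\ell$ times $e_{\pm\ell}$. So under $\theta_t$, $t>0$, only the characters $t^{2\ell+2}$ and $t^{\ell+2}$ occur in it.

**(Q2)** *Rationality of holomorphic Eisenstein series* (Hecke, Siegel, [B, T, H]). Let $P_S\subset M$ be the stabilizer of the line of $E_{23}$, acting on it by $\lambda_S$. Let $\phi:M(\mathbb A_f)\to\mathbb Q$ be smooth and left $(P_S,|\lambda_S|^\ell|\nu|)$-equivariant. Let $j(\eta,Z)$ be the first coordinate of $\eta\, r(Z)$. Then
$$\sum_{\eta\in P_S(\mathbb Q)\backslash M(\mathbb Q)}\phi(\eta m)\,|\nu(\eta)|_\infty^{\ell+1}j(\eta,Z)^{-\ell}=\sum_{c\ge0}A_c(m)e^{2\pi i(c,Z)},$$
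and $\sigma(A_c(m))=A_c(\mathrm{diag}(1,\kappa,\kappa^{-1})m)$.

This is the adelic form of the classical theorem. Each $A_c$ is given by an Eulerian integral. Its archimedean and unramified factors have rational product, and the other factors are finite $\mathbb Q$-linear combinations of values of $\psi$.

**(Q3)** *Unramified Siegel series* [Sh, Y, K]. Call $b$ *unimodular* at $p$ if $b\in L_p$ and $\det b\in\mathbb Z_p^\times$. For $J=\mathbb Q$, require instead that $3b\in\mathbb Z_p^\times$. Let $\chi_C$ be the quadratic character of $C$ for $E_6$, and the trivial character otherwise. For almost all $p$, and for all $p$ in the cases $G_2$ and $E_8$, a unimodular $b$ satisfies
$$S_p(s):=\int_{J(\mathbb Q_p)}\|r(X)\|^{-s}\psi((b,X))\,dX=\begin{cases}1-p^{-3s}&(G_2),\\(1-p^{-s})(1-p^{2-2s})&(F_4),\\(1-p^{-s})(1-\chi_C(p)p^{\gamma-s})(1-p^{2\gamma-s})&(E_6,E_7,E_8).\end{cases}$$

### 2.3 Normal forms

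**Lemma 1.** *Let $k$ be $\mathbb Q$ or $\mathbb R$, and let $0\neq\omega\in W(k)$.*

*(a) Suppose $q(\omega)\ne0$, and that $k=\mathbb R$ or $n>1$. Then $\omega$ is $M(k)$-equivalent to some $(0,b,0,d)$ with $b$ diagonal.*

*(b) Suppose $q(\omega)=0$. Then $\omega$ is $M(k)$-equivalent to some $(0,0,c,d)$. If $n>1$, one can take $c\ne0$.*

*Proof.* For $n=1$, move a simple real root, or the repeated root, to infinity. In case (a), then complete the square.

Let $n>1$. We use the translations $Z\mapsto Z+X$ and the inversion $(a,b,c,d)\mapsto(-d,c,-b,a)$. A translation makes $d\neq0$, inversion makes $a\ne0$, and another translation makes $b=0$. Diagonalize $c$ by a norm-preserving transformation. Now $q=a^2d^2+4ac_1c_2c_3$, and on diagonal matrices
$$p_\omega=ax_1x_2x_3+c_1x_1+c_2x_2+c_3x_3+d .$$
The group $\mathrm{SL}_2^3\to M$ acts on such polynomials by Möbius substitutions in the $x_i$.

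(a) Solve $p_\omega=0$ for $x_3$. On this surface
$$\partial_3p_\omega=ax_1x_2+c_3,\qquad \partial_1p_\omega=\frac{c_1c_3-adx_2-ac_2x_2^2}{ax_1x_2+c_3}.$$
The last numerator has discriminant $q\ne0$, so it is a nonzero polynomial. The same holds for $\partial_2p_\omega$. Hence the surface has a $k$-point where no partial derivative vanishes. Translate that point to the origin and invert. We obtain $(0,b,c,d)$ with $b$ diagonal and invertible. Since $X\mapsto b\times X$ is bijective, a translation removes $c$.

(b) If $\det c\ne0$, then $x_i=-d/(2c_i)$ is a singular point of $p_\omega=0$. Translating it to the origin gives an element $(*,*,0,0)$. If $\det c=0$, then $d=0$ and we may assume $c_3=0$. The substitution $x_3\mapsto-1/x_3$ again gives $(*,*,0,0)$. In both cases, invert. If the result has $c=0$, apply $x_3\mapsto-1/x_3$ once more. ∎

## 3. The gamma integral: proof of Theorem C(i)

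### 3.1 Coordinates on $\Omega$

Let $\mathcal D$ be the bounded model of $\mathcal H$, with $Z=i(1+z)(1-z)^{-1}$. Let $t_1,t_2,t_3\in[0,1)$ be the squared singular values of $z$. For $n=1$ they all equal $|z|^2$. Then [FK, Ch. X]
$$|\det z|^2=t_1t_2t_3,\qquad \Pi(z):=|\det(1-z)|^2\det(\operatorname{Im}Z)=\prod_j(1-t_j).$$
Put $\tilde r(z)=\det(1-z)\,r(Z)$. From $\langle r(Z),r(Z')\rangle=\det(Z-Z')$ we get
$$\langle\tilde r(z),r(-i)\rangle=-8i,\qquad\langle\tilde r(z),r(i)\rangle=-8i\det z,\qquad\langle\tilde r(z),\overline{\tilde r(z)}\rangle=-8i\,\Pi(z). \tag{3}$$
For $\xi\in\tilde{\mathcal H}$ we have $q(\xi+\bar\xi)=\langle\xi,\bar\xi\rangle^2$. Indeed, both sides scale by $\nu^2$ under $M(\mathbb R)^0$, and both equal $-64$ at $\xi=r(i)$. Therefore the element
$$\omega(\lambda,z)=\tfrac14\operatorname{Re}(\lambda\tilde r(z)),\qquad(\lambda,z)\in\mathbb C^\times\times\mathcal D,$$
satisfies
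$$|\langle\omega,r(i)\rangle|=|\bar\lambda-\lambda\det z|,\qquad 8|q(\omega)|^{1/2}=R:=|\lambda|^2\,\Pi(z). \tag{4}$$
This parametrization is known in supergravity as the attractor equation.

**Lemma 2.** *The map $(\lambda,z)\mapsto\omega(\lambda,z)$ is a bijection onto $\Omega$, and $M(\mathbb R)^0$ acts transitively on $\Omega$. If $\vartheta=\arg\lambda$ and $dz$ is Euclidean measure for $(z,\bar z)$, then*
$$d\omega=\tfrac12\,4^{-n-1}R^n\,dR\,d\vartheta\;\Pi(z)^{-2n/3}dz .$$

*Proof.* The image is $\operatorname{Re}\tilde{\mathcal H}$. It is one $M(\mathbb R)^0$-orbit and is stable under $M(\mathbb R)$. By (4), neither $q(\omega)$ nor $p_\omega(i)$ vanishes on it. So it lies in $\Omega$.

Conversely, by Lemma 1 an element of $\Omega$ is equivalent to some $(0,b,0,d)$ with $d\det b\ne0$. The quantity $p_\omega(iY)=d-(b,Y^\#)$ is nonzero for all $Y>0$. This forces $b/d$ to be negative definite. Hence $(0,b,0,d)$ is a real multiple of $\operatorname{Im}r(iY)=(0,-Y,0,\det Y)$, for a suitable positive multiple $Y$ of $-b/d$. This proves surjectivity.

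For $z\neq0$, Cauchy–Schwarz gives $\sqrt{t_1t_2t_3}+\sqrt{\Pi(z)}<1$. By (4), it follows that $|\langle\omega,r(i)\rangle|^2=8|q(\omega)|^{1/2}$ holds exactly when $z=0$. So $\omega(\lambda,z)=\omega(1,0)$ forces $z=0$, and then $\lambda=1$. Transitivity gives injectivity.

Both measures are invariant under $\ker\nu\cap M(\mathbb R)^0$ and homogeneous of degree $2n+2$. It therefore suffices to compare them at $(1,0)$. The tangent spaces of $\tilde{\mathcal H}$ are isotropic, and $\Pi(z)=1-(z,\bar z)+\cdots$. By (3), the symplectic form pulls back at $(1,0)$ to
$$\big((\mu,X),(\mu',X')\big)\longmapsto\tfrac14\operatorname{Im}\big(\mu\bar\mu'-(X,\bar X')\big).$$
Its volume element is $4^{-n-1}d\lambda\,dz$, and $d\lambda=\frac12dR\,d\vartheta$ at $z=0$. ∎

### 3.2 Selberg's integral and Dixon's sum

Put $\beta=2s+1$. Use Lemma 2, and replace $R$ by the variable $x=|\langle\omega,r(i)\rangle|$. By (4), $x^2=R\,|1-e^{2i\vartheta}\det z|^2/\Pi(z)$. The integral in Theorem C(i) becomes
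$$8^{n-2s}\,4^{-n-1}\int_0^\infty F(x)x^{2\beta-1}dx\cdot\int_{\mathcal D}\int_0^{2\pi}\frac{\Pi(z)^{\beta-2n/3}}{|1-e^{2i\vartheta}\det z|^{2\beta}}\,d\vartheta\,dz. \tag{5}$$
By the binomial series, the double integral is $2\pi\Sigma$, where
$$\Sigma=\sum_{k\ge0}\frac{(\beta)_k^2}{k!^2}\,T_k,\qquad T_k=\int_{\mathcal D}|\det z|^{2k}\,\Pi(z)^{\beta-2n/3}dz .$$
We claim that
$$T_k=\pi^n\prod_{j=0}^2\frac{(1+j\gamma)_k\ \Gamma(\beta-1-(2+j)\gamma)}{\Gamma(\beta+k-j\gamma)}. \tag{6}$$

For $n>1$, polar coordinates [FK, Ch. VI, X] express $T_k$ as a constant, independent of $k$ and $\beta$, times
$$\int_{[0,1]^3}\prod_jt_j^k(1-t_j)^{\beta-2-4\gamma}\prod_{i<j}|t_i-t_j|^{2\gamma}\,dt .$$
Selberg's formula [AAR, Thm 8.1.1] gives (6) up to a constant. The constant is $\pi^n$, because $T_0\sim(\pi/\beta)^n$ as $\beta\to\infty$.

For $n=1$, $T_k=3\pi\int_0^1t^{3k}(1-t)^{3\beta-2}dt$. The triplication formula gives (6) with $\gamma=-1/3$.

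It follows that
$$\Sigma=T_0\cdot{}_3F_2(\beta,1+\gamma,1+2\gamma;\ \beta-\gamma,\beta-2\gamma;\ 1).$$
This series is well-poised, and it converges because $\beta/2>1+3\gamma$. Dixon's theorem [AAR, Thm 3.4.1] evaluates it as
$$\frac{\Gamma(1+\frac\beta2)\,\Gamma(\frac\beta2-1-3\gamma)\,\Gamma(\beta-\gamma)\,\Gamma(\beta-2\gamma)}{\Gamma(1+\beta)\,\Gamma(\beta-1-3\gamma)\,\Gamma(\frac\beta2-\gamma)\,\Gamma(\frac\beta2-2\gamma)} .$$
Multiplying by $T_0$ and applying the duplication formula, we find
$$\Gamma(\beta)^2\,\Sigma=\frac{\Gamma(2s-2\gamma)\Gamma(2s-4\gamma)\Gamma(s+\frac12)\Gamma(s+1-\frac n2)}{2\,\Gamma(s+\frac12-\gamma)\Gamma(s+\frac12-2\gamma)}\,\pi^n=2^{4s-n}\pi^{n-1}\Gamma(s+\tfrac12)\Gamma_J(s).$$
Substituting into (5) proves Theorem C(i). ∎

## 4. Archimedean integrals

### 4.1 Proof of Theorem C(ii)

The section $f_\infty$ and its right derivatives are bounded by multiples of the spherical section. Hence $I_\omega$ converges absolutely and is quaternionic. By (Q1), it vanishes for $\omega\notin\Omega$ and equals $c(\omega)\mathcal W_\omega$ for $\omega\in\Omega$. For $m\in M(\mathbb R)$ we have
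$$I_\omega(mg)=|\nu(m)|^{n+1-\ell}I_{\omega\cdot m}(g),\qquad\mathcal W_\omega(mg)=|\nu(m)|^{\ell+1}\mathcal W_{\omega\cdot m}(g). \tag{7}$$
Since $\Omega$ is one orbit and $q(\omega\cdot m)=\nu(m)^2q(\omega)$, there is a constant $c_\ell$ with $c(\omega)=c_\ell|q(\omega)|^{\ell-n/2}$.

Let $\varphi(v)$ be the $e_0$-coordinate of $\int_{\mathbb R}f_\infty(wx_{13}(t)\exp v)\,dt$. This function is continuous and integrable on $W(\mathbb R)$. Off the null set $q=0$, its Fourier transform is
$$c_\ell\,\mathbf 1_\Omega(\omega)\,|q(\omega)|^{\ell-n/2}K_0(2\pi|\langle\omega,r(i)\rangle|).$$
We have $\int_0^\infty K_0(2\pi x)x^{4\ell+1}dx=\frac14\pi^{-4\ell-2}\Gamma(2\ell+1)^2$. By Theorem C(i), the Fourier transform is therefore integrable, and inversion at $v=0$ gives
$$\varphi(0)=c_\ell\,2^{-2\ell-3}\pi^{n-4\ell-2}\,\Gamma(\ell+\tfrac12)\,\Gamma_J(\ell).$$
On the other hand, rotations in the $(1,3)$-plane fix $e_0$. The Iwasawa decomposition in $\mathrm{SL}_2$ gives
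$$\varphi(0)=\int_{\mathbb R}(1+t^2)^{-\ell-1}dt=\frac{\sqrt\pi\,\Gamma(\ell+\frac12)}{\ell!}.$$
Comparing the two expressions gives the stated value of $c_\ell$. ∎

### 4.2 Integrals over a simple root

Write $w_1x(t)=x(*)\,h_\tau k_t$, where $\tau=(1+t^2)^{-1/2}$. Here $k_t$ is the rotation of the $(1,2)$-plane through the angle $\vartheta$ with $\cos\vartheta=t\tau$ and $\sin\vartheta=\tau$. Parts (a) and (b) of the next lemma are also computed in [P2].

**Lemma 3.** *(a) For real $d\ne0$,*
$$\int_{\mathbb R}f_\infty(w_1x(t)g)e^{2\pi idt}dt=\frac{2(2\pi id)^\ell}{\ell!}\mathcal W_{(0,0,0,d)}(g).$$
*(b) If $m\in M(\mathbb R)$ and $j$ is the first coordinate of $m\,r(i)$, then*
$$\int_{\mathbb R}f_\infty(w_1x(t)m)\,dt=\frac{(2i)^\ell}{\ell}|\nu(m)|^{\ell+1}\big(j^{-\ell}e_\ell+\bar j^{-\ell}e_{-\ell}\big).$$
*(c) The $e_0$-coordinate of $k_t^{-1}e_\ell$ is $(i\tau/2)^\ell$.*

*Proof.* The projection $\mathfrak{so}_3\to\mathfrak{su}_2$ is a nonzero homomorphism, hence an isomorphism. The $e_v$ are weight vectors for rotations of the $(1,3)$-plane, and $k_t$ rotates about a perpendicular axis. So for some constant $\epsilon\neq0$, the element $k_t^{-1}$ acts by
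$$\mathbf x\mapsto\cos\tfrac\vartheta2\,\mathbf x+\epsilon\sin\tfrac\vartheta2\,\mathbf y,\qquad\mathbf y\mapsto-\epsilon^{-1}\sin\tfrac\vartheta2\,\mathbf x+\cos\tfrac\vartheta2\,\mathbf y .$$
Hence the $e_0$-coordinate of $f_\infty(w_1x(t))$ is
$$\tau^{\ell+1}P_\ell(t\tau)=\frac1{\ell!}\,\partial_t^\ell(1+t^2)^{-1/2},$$
where $P_\ell$ is the Legendre polynomial. Its Fourier transform is $2(2\pi id)^\ell K_0(2\pi|d|)/\ell!$. Together with (Q1), this proves (a).

Let $d\to0$, and use $K_v(x)\sim\frac12(v-1)!(2/x)^v$ for $v\geq1$ and $K_0(x)=O(|\log x|)$. This gives (b).

The $e_\ell$-coordinate of $f_\infty(w_1x(t))$ is $\binom{2\ell}{\ell}(2\epsilon)^{-\ell}\tau^{2\ell+1}$. Its integral is $\epsilon^{-\ell}2^\ell/\ell$. Comparing with (b) gives $\epsilon^\ell=i^\ell$. The $e_0$-coordinate of $k_t^{-1}e_\ell$ is $(\epsilon\tau/2)^\ell$, which proves (c). ∎

## 5. The $p$-adic integrals

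In this section $q(\omega)\ne0$. For a smooth section $f_p\in\mathrm{Ind}|\nu|^s$ put
$$I_p(\omega,f_p)=\int_{N(\mathbb Q_p)}f_p(wu)\psi_\omega^{-1}(u)\,du .$$
For the spherical section at a good prime, write $I_p(\omega,s)$.

**Lemma 4.** *If $s=\ell+1$ and $f_p$ is $\mathbb Q$-valued, then $\sigma(I_p(\omega,f_p))=I_p(\kappa_p\omega,f_p)$. The function $I_p(\omega,s)$ is rational in $p^{-s}$, with no poles off the line $\operatorname{Re}s=\frac12$.*

*Proof.* The integral is the Fourier transform of the locally constant function
$$\varphi(v)=\int_{\mathbb Q_p} f_p(wx_{13}(t)\exp v)\,dt.$$
For large $|t|$ the integrand is $|t|^{-2s}f_p(\exp v)$. So $\varphi(v)$ is a finite sum plus a geometric series of ratio $p^{1-2s}$.

The function $\varphi$ is invariant under a compact open subgroup $M_0\subset M(\mathbb Q_p)$. Since $q(\omega)\ne0$, the orbit $\omega\cdot M_0$ is open. It therefore contains $\omega+\Lambda$ for some lattice $\Lambda$. Averaging the Fourier transform over $\omega+\Lambda$ restricts the integration to the dual lattice of $\Lambda$. Thus $I_p$ is a finite $\mathbb Q$-linear combination of terms $\varphi(v)\psi(-\langle\omega,v\rangle)$. Both assertions follow. ∎

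For $\omega=(0,b,c,d)$ define the quadratic forms
$$Q(Y)=(b,Y^\#),\qquad \tilde Q(Y,y_0)=Q(Y)+(c,Y)y_0+dy_0^2 .$$

**Proposition 5.** *Let $p$ be a good prime as in (Q3). Let $\omega=(0,b,c,d)$ be integral, meaning that $\psi_\omega$ is trivial on $N(\mathbb Z_p)$. Suppose that $b$ is unimodular and that the projective quadrics $Q=0$ and $\tilde Q=0$ are smooth modulo $p$. Let $\mathcal N$ be the number of zeros of $p_\omega$ in $L/pL$. Then*
$$I_p(\omega,s)=\frac{\zeta_p(s-1)}{\zeta_p(s)}\,S_p(s-1)\,\Big(1+p^{n-s}\big(p^{1-n}\mathcal N-1\big)\Big).$$

*Proof.* Write $v'=\exp(\delta_3\otimes X)x_{23}(t)x_{13}(T)\in V'$, and put
$$F(g)=\int_{V'(\mathbb Q_p)}\|(v'g)^{-1}E_{31}\|^{-s}\,\psi((b,X))\,dv' .$$
Then
$$I_p(\omega,s)=\int_{\mathbb Q_p}\int_{J(\mathbb Q_p)}F(y_1(Y)x(t))\,\psi(d\cdot t-(c,Y))\,dY\,dt. \tag{8}$$
The function $F$ is right $G(\mathbb Z_p)$-invariant, and left invariant under $y_2(J)$ and $x_{21}(\mathbb Q_p)$. It also satisfies $F(h_tg)=|t|^{-s}F(g)$ and $F(v'g)=\psi(-(b,X))F(g)$. Modulo the groups $x_{13}$ and $x_{23}$,
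$$y_1(Y)x_{21}(t)=x_{21}(t)\exp(-t\,\delta_3\otimes Y^\#)\,y_2(-tY)\,y_1(Y).$$
Therefore
$$F(y_1(Y)x_{21}(t)g)=\psi(tQ(Y))\,F(y_1(Y)g). \tag{9}$$

*Step 1: the support of $F\circ y_1$.* Suppose $F(y_1(Y))\ne0$. Apply (9) with $g=1$ and $t\in\mathbb Z_p$ to each element of $Y+L_p$. This shows that $Q$ is integral on $Y+L_p$. If $Y\notin L_p$, the primitive multiple $p^kY\in L_p$ is then a singular point of $Q=0$ modulo $p$, which is excluded. Hence $F(y_1(Y))=F(1)\mathbf 1_{L_p}(Y)$.

*Step 2: the integral (8).* The region $t\in\mathbb Z_p$ contributes $F(1)$. For $|t|>1$ we have $x(t)\in x_{21}(1/t)h_tG(\mathbb Z_p)$, so
$$F(y_1(Y)x(t))=\psi(Q(Y)/t)\,|t|^{-s}F(y_1(Y/t)).$$
Substituting $Y\mapsto-tY$ gives
$$\frac{I_p(\omega,s)}{F(1)}=1+\int_{|t|>1}|t|^{n-s}\int_{L_p}\psi(t\,p_\omega(Y))\,dY\,dt=1+\sum_{k\ge1}p^{k(n-s)}(\mu_k-\mu_{k-1}),$$
where $\mu_k=p^k\operatorname{vol}\{Y\in L_p:p^k\mid p_\omega(Y)\}$. We have $\mu_0=1$. By Hensel's lemma, $\mu_k=p^{1-n}\mathcal N$ for all $k\ge1$.

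*Step 3: the value $F(1)$.* Put $f^1(g)=\int_{\mathbb Q_p}\|(x(t)g)^{-1}E_{23}\|^{-s}dt$. Conjugate by the cyclic permutation matrix $1\mapsto3\mapsto2\mapsto1$. This gives
$$F(1)=\iint f^1\big(\exp(\delta_2\otimes X)\,x_{32}(T)\big)\,\psi((b,X))\,dX\,dT .$$
The function $f^1$ is left $N$-invariant. For $m\in M(\mathbb Q_p)$,
$$f^1(m)=\int\max\big(\|m^{-1}E_{23}\|,|t/\nu(m)|\big)^{-s}dt=\frac{\zeta_p(s-1)}{\zeta_p(s)}\,|\nu(m)|\,\|m^{-1}E_{23}\|^{1-s}. \tag{10}$$
For $|T|>1$ we have $x_{32}(T)\in x_{23}(1/T)\,\mathrm{diag}(1,T^{-1},T)\,G(\mathbb Z_p)$. The value of $f^1$ is then unchanged by $X\mapsto X+TX_0$ with $X_0\in L_p$. The character $\psi((b,\cdot))$ is nontrivial on $TL_p$, so the $X$-integral vanishes. By (10), the region $T\in\mathbb Z_p$ contributes $\zeta_p(s-1)\zeta_p(s)^{-1}S_p(s-1)$. ∎

For $E_6$, $E_7$ and $E_8$, let $\rho_\omega$ be $\chi_C$ times the character of $\mathbb Q(\sqrt{q(\omega)})$. Define
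$$Z_\omega(s)=\begin{cases}\dfrac{L(s-1,\rho_\omega)}{\zeta(2s-2)\zeta(3s-3)}&(G_2),\\[3mm]\dfrac1{\zeta(s-3)\zeta(2s-4)}&(F_4),\\[3mm]\dfrac{L(s-\frac{n+1}2,\rho_\omega)}{\zeta(2s-n-1)\,L(s-1-\gamma,\chi_C)\,\zeta(s-1-2\gamma)}&(E_6,E_7,E_8).\end{cases}$$
Let $Z_{\omega,p}$ denote its Euler factor at $p$.

**Corollary 6.** *For $\omega\in\Omega\cap W(\mathbb Q)$ and almost all $p$, we have $\zeta_p(s)I_p(\omega,s)=Z_{\omega,p}(s)$.*

*Proof.* For $G_2$ this is the theorem of [JR, X].

Otherwise we may assume, by Lemma 1, that $\omega=(0,b,0,d)$ with $b$ diagonal. Indeed, an element of $M(\mathbb Q)$ is integral at almost all $p$, and it changes $q$ by a square. Now
$$Q(Y)=b_1Y_{22}Y_{33}+b_2Y_{33}Y_{11}+b_3Y_{11}Y_{22}-b_1n_C(Y_{23})-b_2n_C(Y_{31})-b_3n_C(Y_{12}),$$
where $n_C$ is the norm form of $C$. Modulo squares, the determinant of $Q$ is $\det b\cdot(-\det b)^{2\gamma}\det(n_C)$.

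For $F_4$, the form $Q$ therefore has rank 6 and square signed discriminant. Hence $\mathcal N=p^5-p^2$.

In type $E$, the form $\tilde Q$ has even rank. Since $q=4d\det b$, its discriminant character is $\rho_\omega$. Subtracting the point counts of the two projective quadrics gives $\mathcal N=p^{n-1}+\rho_\omega(p)p^{(n-1)/2}$.

Insert these values and (Q3) into Proposition 5. ∎

## 6. Proof of Theorem A

Identify $P(\mathbb Q)\backslash G(\mathbb Q)$ with the set of lines $\eta^{-1}\mathbb QE_{13}$. By the Bruhat decomposition, each $P(\mathbb Q)$-orbit contains a long root line $\mathbb Q\xi=\eta_\xi^{-1}\mathbb QE_{13}$. Let $e\in\{-2,\dots,2\}$ be the degree of $\xi$. There is exactly one orbit for each of $e=2,1,-2$, with $\eta_\xi=1,w_1,w$ respectively.

Let $M_\xi$ and $N_\xi$ be the stabilizers of the line. With Tamagawa measures, the orbit contributes to $\mathcal E_\omega(g)$ the sum
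$$C_\ell\sum_m\int_{N_\xi(\mathbb A)\backslash N(\mathbb A)}f(\eta_\xi umg)\,\psi^{-1}_{\omega\cdot m^{-1}}(u)\,du. \tag{11}$$
Here $m$ runs over the elements of $M_\xi(\mathbb Q)\backslash M(\mathbb Q)$ for which $\psi_{\omega\cdot m^{-1}}$ is trivial on $N_\xi(\mathbb A)$.

### 6.1 The coefficients with $q(\omega)\neq0$

Only the orbit $e=-2$ contributes. To see this, suppose $\psi_\omega$ is trivial on $N_\xi$, and grade $W$ by the coroot $\xi^\vee$. The vectors of weight $\ge0$ commute with $\xi$. The symplectic form pairs the weights $k$ and $e-k$. So $\omega$ has only weights $\ge e+1$. Thus $q(\xi^\vee(t)\omega)=t^{2e}q(\omega)$ involves only powers $t^k$ with $k\ge4e+4$. If $e>-2$, this forces $q(\omega)=0$.

By Theorem C(ii), $a_\omega=0$ unless $\omega\in\Omega$. By linearity, we may take $f_{\rm fin}=\prod f_p$ with each $f_p$ rational-valued. Theorem C(ii) and Corollary 6 give, for a sufficiently large finite set $S$ of primes,
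$$a_\omega(g)=B(\omega)\prod_{p\in S}\frac{\zeta_p(\ell+1)\,I_p(\omega,g_pf_p)}{Z_{\omega,p}(\ell+1)}, \tag{12}$$
where $g_pf_p$ is the right translate and
$$B(\omega)=\frac{(-1)^{\ell/2}\,2^{\ell+2}\,\pi^{3\ell-n+5/2}}{\operatorname{disc}L\cdot\Gamma_J(\ell)}\,|q(\omega)|^{\ell-n/2}\,Z_\omega(\ell+1).$$
We claim that $B(\omega)\in\mathbb Q$.

For $n>1$ we have $\Gamma_J(\ell)\in\sqrt\pi\,\mathbb Q^\times$. So we must show that
$$Z_\omega(\ell+1)\in\pi^{n-2-3\ell}\,|q(\omega)|^{n/2}\,\mathbb Q .$$
For $F_4$ this follows from Euler's formula for $\zeta(\ell-2)$ and $\zeta(2\ell-2)$. In type $E$, put $k=\ell-1-3\gamma$. Then
$$Z_\omega(\ell+1)=\frac{L(k,\rho_\omega)}{\zeta(2k)\,L(\ell-\gamma,\chi_C)\,\zeta(\ell-2\gamma)} .$$
Since $q<0$ on $\Omega$, we have $\rho_\omega(-1)=(-1)^k$. Also $\chi_C(-1)=(-1)^{\ell-\gamma}$. For a real primitive character $\chi$ with $\chi(-1)=(-1)^j$, one has $L(j,\chi)\in\pi^j\sqrt{\operatorname{cond}\chi}\;\mathbb Q$. The total power of $\pi$ is $-k-2\ell+3\gamma=n-2-3\ell$. The square roots combine to a rational multiple of $\sqrt{|q(\omega)|}$, as required.

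For $G_2$, the multiplication formulas give
$$\Gamma_J(\ell)=2^{2-2\ell}\,3^{1/2-3\ell}\,\pi^{3/2}\,\frac{\Gamma(2\ell)\Gamma(3\ell)}{\Gamma(\ell)^2}.$$
Use the functional equations $\zeta(1-j)=2(-1)^{j/2}(2\pi)^{-j}\Gamma(j)\zeta(j)$ for even $j$, and $L(1-\ell,\rho_\omega)=4(2\pi)^{-2\ell}\Gamma(\ell)^2D^{\ell-1/2}L(\ell,\rho_\omega)$. They give
$$B(\omega)=\mathfrak f^{2\ell-1}\frac{L(1-\ell,\rho_\omega)}{\zeta(1-2\ell)\zeta(1-3\ell)}. \tag{13}$$
Here $\mathfrak f\in\mathbb Q$, so this is rational by the Siegel–Klingen theorem. The claim is proved.

By Lemma 4, $\sigma$ acts on (12) by replacing $\omega$ with $\kappa_p\omega$ in each $I_p$. Conjugating the integration variable shows that this is the same as replacing $g$ by $\theta_\kappa g$. This proves (2) when $q(\omega)\ne0$.

### 6.2 The constant term

Take $\omega=0$ in (11). Under $\theta_t$, $t\in\mathbb R_{>0}$, the expression scales by $t^{e(\ell+1)+\mu}$. Here $\mu\le2n+4$ is the sum of the degrees on $\operatorname{Lie}N/\operatorname{Lie}N_\xi$.

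If $e=0$, then $\xi$ commutes with $E_{13}$ and $(\operatorname{ad}\xi)^2W=0$, so $\mu\le n+1$. If $e<0$, the exponent is at most $2n+3-\ell\le n+1$. These exponents are all smaller than $\ell+2$. By (Q1), the total contribution of the orbits with $e\le0$ is zero. Thus, as in [P2],
$$\mathcal E_N(g)=C_\ell f(g)+C_\ell\sum_{\eta\in P_S(\mathbb Q)\backslash M(\mathbb Q)}\int_{\mathbb A}f(w_1x(t)\eta g)\,dt .$$
By Lemma 3(b), this is (1), where $\Phi$ is the series in (Q2) attached to
$$\phi(g)=C_\ell\,\frac{(2i)^\ell}{\ell}\int_{\mathbb A_f}f_{\rm fin}(w_1x(t)g)\,dt .$$
Each local integral is a finite sum plus a geometric series, and is rational. By (10), almost all of them equal $\zeta_p(\ell)/\zeta_p(\ell+1)$. So $\phi$ takes values in $\pi^{-\ell}\zeta(\ell)\mathbb Q=\mathbb Q$. Now (Q2) gives (2) for the $A_c$.

### 6.3 The coefficients with $q(\omega)=0$

By (7), $a_{\omega\cdot m}(g)=|\nu(m)|_\infty^{\ell+1}a_\omega(mg)$ for $m\in M(\mathbb Q)$. Since $\theta_\kappa$ is central in $M$, the validity of (2) depends only on the $M(\mathbb Q)$-orbit of $\omega$. By Lemma 1 we may assume $\omega=(0,0,c,d)$.

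Let $\mathcal E_{c,c'}$ be the Fourier coefficient of $\mathcal E$ along $V$ for the character $v'y_1(Y)y_2(X)\mapsto\psi((c,Y)+(c',X))$. Expanding one Fourier coefficient along $V'y_1(J)$ in two ways gives
$$\sum_{d\in\mathbb Q}\mathcal E_{(0,0,c,d)}=\sum_{c'\in J}\mathcal E_{c,c'}. \tag{14}$$
By (7), $\mathcal W_{(0,0,c,d)}$ is left invariant under $y_2(X)$ for all real $X$ with $(c,X)=0$. We draw two conclusions.

First take $c=0$. The terms with $d\ne0$ contribute only to $\mathcal E_{0,0}$. So for $c'\ne0$, the function $\mathcal E_{0,c'}$ is the $c'$-th Fourier coefficient of $\mathcal E_N$ along $y_2(J)$.

Next take $c\neq0$. Only $c'\in\mathbb Qc$ occur in (14), and $\mathcal E_{c,tc}(g)=\mathcal E_{c,0}(x(t)g)=\mathcal E_{0,c}(w_1x(t)g)$ for $t\in\mathbb Q$. Unfolding gives
$$\mathcal E_{(0,0,c,d)}(g)=\int_{\mathbb A}\mathcal E_{0,c}(w_1x(t)g)\,\psi(d\cdot t)\,dt. \tag{15}$$

**The case $c\neq0$.** By (1), the right side of (15) vanishes unless $\pm c\ge0$. Applying $\theta_{-1}$ if necessary, assume $c\ge0$.

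We have $h_\tau r(i)=\tau^2r(i/\tau)$ and $\nu(h_\tau)=\tau$. By (1) and Lemma 3(c), the $e_0$-coordinate of the archimedean integral in (15) at $g_\infty=1$ is
$$\Big(\frac i2\Big)^\ell\int_{\mathbb R}\frac{e^{-2\pi\operatorname{tr}(c)\sqrt{1+t^2}}}{\sqrt{1+t^2}}\,e^{2\pi idt}\,dt=2\Big(\frac i2\Big)^\ell K_0\Big(2\pi\sqrt{\operatorname{tr}(c)^2+d^2}\Big).$$
The Bessel function on the right is the $e_0$-coordinate of $\mathcal W_\omega(1)$. Hence
$$a_\omega(g)=(-1)^{\ell/2}\,2^{1-\ell}\int_{\mathbb A_f}A_c(w_1x(t)g)\,\psi(d\cdot t)\,dt. \tag{16}$$
Replacing $g$ by $y_2(X)g$ multiplies the integrand by $\psi(t(c,X))$. For $X$ in a small open subgroup, it also leaves the integrand unchanged. So the integrand has compact support, and (16) is a finite sum.

Now apply $\sigma$ to (16), and use §6.2 together with
$$\mathrm{diag}(1,\kappa,\kappa^{-1})\,w_1x(t)=w_1x(\kappa t)\,\theta_\kappa .$$
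This gives (2).

**The case $c=0$.** By Lemma 1, we need this only for $G_2$. By (14), $\mathcal E_{(0,0,0,d)}$ is a Fourier coefficient along $x$ of the constant term $\mathcal E_{0,0}=\mathcal E_V$. By (7), it scales by $t^{3\ell+3}$ under $\mathrm{diag}(t,t,t^{-2})$.

For this cocharacter the long roots have weights $3$, $0$ and $-3$, and the weights on $V$ sum to 10. So each nontrivial Bruhat cell contributes to $\mathcal E_V$ with exponent at most $10<3\ell+3$. Only the trivial cell remains. Its contribution is $C_\ell f(g)+C_\ell\sum_{t\in\mathbb Q}f(w_1x(t)g)$. Lemma 3(a) then gives
$$a_{(0,0,0,d)}(g)=d^\ell\,\zeta(\ell+1)\int_{\mathbb A_f}f_{\rm fin}(w_1x(t)g)\,\psi(d\cdot t)\,dt .$$
Almost all local integrals equal $\zeta_p(\ell+1)^{-1}$. The others are finite $\mathbb Q$-linear combinations of values of $\psi$. So (2) follows as in §6.1.

This proves (2) in all cases. The coefficients are therefore fixed by $\mathrm{Aut}(\mathbb C/\mathbb Q^{\rm ab})$, so they lie in $\mathbb Q^{\rm ab}$. ∎

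## 7. Proof of Theorem B

We control the ramified factors through the global functional equation, a device familiar from the theory of Siegel series. Define
$$R_\omega(s)=\prod_pR_{\omega,p}(s),\qquad R_{\omega,p}(s)=\frac{\zeta_p(s)I_p(\omega,s)}{Z_{\omega,p}(s)} .$$
The product is finite by Corollary 6. By Lemma 4, each factor is rational in $p^{-s}$ and has no pole in $\operatorname{Re}s\ge(n+2)/2$.

The coefficient of $p^{-ks}$ in $I_p(\omega,s)$ is the sum of $\psi_\omega^{-1}(u)$ over the finitely many $u\in N(\mathbb Q_p)/N(\mathbb Z_p)$ with $\|u^{-1}E_{31}\|=p^k$. Conjugation by $\theta_\kappa$ shows that this sum of roots of unity is Galois invariant. So it is an integer, and it equals 1 for $k=0$. Hence $R_{\omega,p}\in1+p^{-s}\mathbb Z[[p^{-s}]]$.

**A functional equation.** Let $E^\circ(g,s)$ be the Eisenstein series whose section is spherical at every place, including infinity. By Langlands' functional equation, $E^\circ(g,s)/E^\circ(g,n+2-s)$ is independent of $g$.

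Fix $\omega_0\in\Omega$, and choose $m\in M(\mathbb R)^0$ with $\omega\cdot m=\omega_0$. Unfolding as in §6.1 gives
$$E^\circ_\omega(m,s)=|q(\omega)|^{(s-n-2)/2}\,I_\infty(s)\prod_pI_p(\omega,s).$$
The factor $I_\infty(s)$ is independent of $\omega$. It is not identically zero, because the mass of $\|u^{-1}E_{31}\|^{-s}du$ concentrates at $u=1$ as $s\to+\infty$.

All the functions $L(s,\rho_\omega)$ have the same gamma factor and have root number 1. Combining their functional equations with that of $E^\circ$, we find that
$$\varepsilon(s)=\mathfrak f^{\,2s-n-2}\,\frac{R_\omega(s)}{R_\omega(n+2-s)} \tag{17}$$
is independent of $\omega$.

**The function $\varepsilon$ is constant.** For $G_2$, take $p_\omega(Z)=Z^2+Z$. Proposition 5 applies at every prime and gives $R_\omega=1$. Since $\mathfrak f=1$, we get $\varepsilon=1$.

For $E_8$, take $\omega=(0,1,0,-1)$ and $\omega'=(0,1,\mathrm{diag}(1,0,0),-1)$. They lie in $\Omega$ and have $q=-4$ and $q=-3$, so $\mathfrak f=1$ for both. In both cases the bilinear form of $Q$ has determinant $\pm2$, and that of $\tilde Q$ has determinant $\pm q$. Since $Q$ has odd rank, both quadrics are smooth modulo every $p\nmid q$. Proposition 5, with the point count in Corollary 6, shows that the local factor of $R$ is 1 at all such $p$. So $\varepsilon$ is a rational function of $2^{-s}$ and also a rational function of $3^{-s}$. It is therefore constant.

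**The factors are polynomials.** By (17), every $R_\omega$ is entire. Suppose some $R_{\omega,p}$ had a pole. Then it would have an infinite progression of poles with step $2\pi i/\log p$. The zeros of a factor at $p'\ne p$ form finitely many progressions with step $2\pi i/\log p'$. Since $\log p/\log p'$ is irrational, they cancel only finitely many of these poles. This is a contradiction. Hence each $R_{\omega,p}$ lies in $\mathbb Z[p^{-s}]$.

If $\mathfrak f=1$, then (17) shows that the Dirichlet polynomial $R_\omega(s)$ is bounded as $s\to-\infty$. So $R_\omega=1$. In particular $\varepsilon=1$, and for every $\omega$,
$$\mathfrak f^{\,2\ell-n}R_\omega(\ell+1)=R_\omega(n+1-\ell). \tag{18}$$
The right side is an integer because $n+1-\ell<0$.

**Conclusion.** By (12), $a_\omega(1)=B(\omega)R_\omega(\ell+1)$. For $G_2$, the theorem follows from (13) and (18).

For $E_8$, put $k=\ell-13$, which is odd. Then
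$$\Gamma_J(\ell)=2^{1-2k}\sqrt\pi\,\frac{\Gamma(\ell-4)\Gamma(\ell-8)\Gamma(2k)}{\Gamma(k)},$$
$$L(1-k,\rho_\omega)=2(-1)^{(k-1)/2}(2\pi)^{-k}\Gamma(k)D^{k-1/2}L(k,\rho_\omega).$$
Together with the functional equation of $\zeta$, these give
$$B(\omega)=\mathfrak f^{\,2\ell-27}\,\frac{4L(14-\ell,\rho_\omega)}{\zeta(5-\ell)\zeta(9-\ell)\zeta(27-2\ell)} .$$
Now apply (18). ∎

**A check on the constants.** Take $G_2$ and $\ell=4$. Theorem B gives $546/691$ for the ring $\mathbb Z^3$, and $131040/691$ for $\mathbb Z\times\mathbb Z[\frac{1+\sqrt5}2]$.

Gan's Siegel–Weil formula [G] computes the same coefficients as weighted counts of embeddings into two integral Albert algebras, with weights $91/691$ and $600/691$. The two rings have 6 and 1440 embeddings into the first algebra, and none into the second. Indeed $91\cdot6=546$ and $91\cdot1440=131040$.
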